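# Linear delta-matroid parity by rounding 2×2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana and Wahlström proved that the parity, intersection, partition, covering and delta-covering problems for projected linear delta-matroids can be solved with $O(n^\omega)$ field operations. We give a short proof by elementary linear algebra, with a smaller failure probability. It rests on one observation about singular $2\times2$ matrices. The same observation yields their theorem on unions and delta-sums. Up to logarithmic factors, it also removes the factor $n$ from their algorithm for finding a maximum-weight common feasible set, a question they left open.

## 1. Introduction

Let $\mathbb F$ be a finite field with $q$ elements. Fix a feasible matrix multiplication exponent $\omega>2$. Products, kernels and echelon forms of $O(n)\times O(n)$ matrices then cost $O(n^\omega)$ field operations [4, Ch. 16].

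Let $A\in\mathbb F^{V\times V}$ be *alternating*, that is, skew-symmetric with zero diagonal, and let $R\subseteq V$. The *linear delta-matroid* represented by $(A,R)$ is the family of *feasible sets*
$$D=\{F\subseteq V:\ \text{the principal submatrix }A[F\triangle R]\text{ is nonsingular}\}.$$
The empty matrix counts as nonsingular. If $D^+$ is linear on $V\sqcup U$, then $\{F\cap V:F\in D^+\}$ is *projected linear*. Both classes are clearly closed under direct sums and under twists $D\triangle S=\{F\triangle S:F\in D\}$.

**Theorem 1.** *Let $D,D_1,D_2$ be linear or projected linear delta-matroids on $V$, represented over $\mathbb F$ by matrices of order at most $n$. Each of the following problems can be solved with $O(n^\omega)$ field operations and failure probability $O(n/q)$.*

- **(a) Decomposition.** *Given $S\subseteq V$, find $F_1\in D_1$ and $F_2\in D_2$ with $F_1\triangle F_2=S$, if they exist. Intersection is the case $S=\emptyset$, and partition is the case $S=V$.*
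- **(b) Covering.** *Find disjoint $F_1\in D_1$ and $F_2\in D_2$, if they exist, maximizing $|F_1\cup F_2|$.*
- **(c) Parity.** *Given a partition of $V$ into pairs, find $F\in D$ minimizing the number of broken pairs, that is, pairs with exactly one element in $F$.*
- **(d) Delta-covering.** *Find $F_1\in D_1$ and $F_2\in D_2$ maximizing $|F_1\triangle F_2|$.*

### Previous work

Geelen, Iwata and Murota [7] solved parity deterministically with $O(n^{\omega+1})$ operations. The $O(n^\omega)$ bound is the main result of Koana and Wahlström [9, Theorem 3 and Corollary 1], who assume $q=\Omega(n^3)$. I know of no other proof of it.

Their proof has three stages:

1. It passes to a "contraction representation", using Tucker's pivoting theorem.
2. It represents the delta-sum by adding the Tutte matrix of a triangle gadget. The analysis uses the Pfaffian sum formula and the Schwartz–Zippel lemma.
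3. It deletes variables one at a time, maintaining parts of an inverse matrix by Sherman–Morrison–Woodbury updates, following [8, 6].

Covering also needs a separate construction for unions.

### What is new

Sections 2 and 3 prove Theorem 1 with none of these tools. Their only outside input is the cost of linear algebra stated above. We relax each binary choice to a point on a projective line, choose these points at random, and round them. The rounding is deterministic and cannot fail, so a field with $\Theta(n)$ elements already gives constant success probability.

Sections 4 and 5 are not needed for Theorem 1. They treat the other three headline theorems of [9] by the same method, and Section 5 obtains the faster weighted search.

Several ingredients are borrowed. The description of delta-matroids by isotropic subspaces is classical [3, 1]. Random substitution in matching problems goes back to Lovász [11], and recursive halving is used in [12, 8]. Lemma 2 is a geometric counterpart of the fact that a Pfaffian is affine in each variable. The reductions among the four problems are from [7, 9].

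## 2. Rounding

Let $|V|=n$. Consider tuples $B=(B_v)_{v\in V}$ of $2\times2$ matrices, which we call *blocks*. A linear space $L$ of such tuples is *isotropic* if
$$\sum_{v\in V}\det B_v=0\qquad\text{for all }B\in L .$$
In particular, **if all blocks of $B\in L$ other than $B_v$ are singular, then so is $B_v$.**

A *direction* is a nonzero row vector in $\mathbb F^2$, up to scaling. There are $q+1$ directions. We call $\mathsf{out}=(1,0)$ and $\mathsf{in}=(0,1)$ *pure*. A *point* $t=(t_v)_{v\in V}$ is a tuple of directions, and it is pure if all its coordinates are. Put
$$L(t)=\{B\in L:\ t_vB_v=0\text{ for all }v\in V\}.$$
Call $t$ *good* for $L$ if $L(t)=0$, and *bad* otherwise. Note that the equation $t_vB_v=0$ forces $B_v$ to be singular.

In the following three lemmas, $L$ is isotropic. The first holds over any field.

**Lemma 2.** *Let $t$ be good and let $v\in V$. At most one direction, substituted for $t_v$, gives a bad point.*

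*Proof.* Suppose that two directions do, with nonzero witnesses $B,B'\in L$. Both witnesses satisfy the equations of $t$ outside $v$. Write $B_v=c\alpha$ and $B'_v=c'\alpha'$, where $c,c'$ are linearly independent columns and $\alpha,\alpha'$ are rows. These rows are nonzero, since otherwise $B$ or $B'$ would lie in $L(t)$.

The blocks of $B+B'$ outside $v$ are singular, so
$$0=\det(c\alpha+c'\alpha')=\det\begin{pmatrix}c&c'\end{pmatrix}\det\begin{pmatrix}\alpha\\ \alpha'\end{pmatrix}.$$
After rescaling $B'$, we may therefore assume $\alpha'=\alpha$. Choose $(\lambda,\lambda')\ne(0,0)$ with $t_v(\lambda c+\lambda'c')=0$. Then $\lambda B+\lambda'B'$ lies in $L(t)$, and its block at $v$ is $(\lambda c+\lambda'c')\alpha\neq0$. This contradicts $L(t)=0$. ∎

**Lemma 3.** *Replace any fixed set of coordinates of a good point by independent, uniformly random directions. The result is good with probability at least $1-n/q$.*

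*Proof.* Replace the coordinates one at a time. By Lemma 2, each step turns a good point into a bad one with probability at most $1/(q+1)$. ∎

**Lemma 4.** *Given a basis of $L$ and a good point $t$, a good pure point can be found deterministically with $O(n^\omega)$ operations. Coordinates of $t$ that are already pure are left unchanged.*

*Proof.* Suppose $n=1$. If $t$ is pure, return it. Otherwise test $\mathsf{out}$ and $\mathsf{in}$. One of them is good by Lemma 2.

If $n>1$, split $V$ into halves $V_1$ and $V_2$. Take all $B\in L$ that satisfy the equations of $t$ on $V_2$, and restrict them to $V_1$. The resulting space $L'$ is isotropic, because the discarded blocks are singular. The restriction map is injective, because its kernel lies in $L(t)=0$. Hence
$$s\text{ is good for }L'\iff(s,\,t|_{V_2})\text{ is good for }L .$$
In particular, $t|_{V_1}$ is good for $L'$, and a recursive call rounds it to a good pure point $s$. Starting from the good point $(s,t|_{V_2})$, now round the coordinates in $V_2$ in the same way.

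A basis of $L'$ costs one kernel and one product. The total cost thus satisfies $T(n)\le T(\lceil n/2\rceil)+T(\lfloor n/2\rfloor)+O(n^\omega)$, which gives $T(n)=O(n^\omega)$. ∎

## 3. Proof of Theorem 1

We first assume that the delta-matroids are linear and that $|V|=n$.

### Feasible pairs as good points

Let $(A,R)$ represent $D$. Take all pairs $(x,y)=(\zeta,A\zeta)$ with $\zeta\in\mathbb F^V$, and exchange $x_v$ with $y_v$ for each $v\in R$. This gives an $n$-dimensional space $\Lambda$ on which $\sum_vx_vy_v=\zeta^{\mathsf T}A\zeta=0$. The equations
$$x_v=0\quad(v\notin F),\qquad y_v=0\quad(v\in F)\tag{1}$$
say that $\zeta$ vanishes outside $F\triangle R$ and that $A\zeta$ vanishes on $F\triangle R$. So $F$ is feasible exactly when (1) has only the zero solution in $\Lambda$.

Let $\Lambda_1,\Lambda_2$ be these spaces for $D_1,D_2$, and let $S\subseteq V$. For $(x,y)\in\Lambda_1$ and $(x',y')\in\Lambda_2$, form the blocks
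$$B_v=\begin{pmatrix}x_v&x'_v\\-y'_v&y_v\end{pmatrix}\quad(v\notin S),\qquad B_v=\begin{pmatrix}x_v&-y'_v\\x'_v&y_v\end{pmatrix}\quad(v\in S).$$
The two forms are transposes of each other, with determinant $x_vy_v+x'_vy'_v$. These tuples therefore form an isotropic space $L_S$.

Let $s^F$ be the pure point that is $\mathsf{in}$ on $F$ and $\mathsf{out}$ elsewhere. Its equations set the second row of $B_v$ to zero for $v\in F$, and the first row for $v\notin F$. They are exactly the equations (1) for $F$ on $\Lambda_1$ and for $F\triangle S$ on $\Lambda_2$. Thus
$$s^F\text{ is good for }L_S\iff F\in D_1\text{ and }F\triangle S\in D_2.\tag{2}$$

### (a) Decomposition

Choose a uniformly random point $t$. If a solution exists, then $t$ is good for $L_S$ with probability at least $1-n/q$, by (2) and Lemma 3. If $t$ is good, round it by Lemma 4 and read off a solution from (2). Otherwise report that there is none.

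### (b) Covering

Choose a uniformly random point $t$. Let $t^S$ agree with $t$ on $S$ and be $\mathsf{out}$ elsewhere. Call $S$ *certified* if $t^S$ is good for $L_S$.

By (2) and Lemma 4, a certified set can be split into disjoint members of $D_1$ and $D_2$ with $O(n^\omega)$ operations. By (2) and Lemma 3, any fixed disjoint union $F_1\cup F_2$ with $F_i\in D_i$ is certified with probability at least $1-n/q$. So it suffices to find a largest certified set.

Let $Z=L_V(t)$. Fix nonzero columns $c_v$ with $t_vc_v=0$. For $B\in Z$, the first column of $B_v$ equals $a_v(B)\,c_v$, where $a_v$ is a linear form on $Z$.

**Claim.** *Let $P=V\setminus S$. If $S$ is certified, then $(a_v)_{v\in P}$ spans the dual space $Z^*$. If $(a_v)_{v\in P}$ is a basis of $Z^*$, then $S$ is certified.*

*Proof.* Transposing the blocks in $P$ identifies $L_S(t^S)$ with
$$Z_P=\{B\in L_V:\ t_vB_v=0\text{ for }v\in S,\ \ B_v\text{ has zero first column for }v\in P\}.$$
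Every $B\in Z$ with $a_v(B)=0$ for all $v\in P$ lies in $Z_P$. This proves the first assertion.

For the second, let $B\in Z_P$ and $v\in P$. Choose $B'\in Z$ with $a_v(B')=1$ and $a_u(B')=0$ for all other $u\in P$. The blocks of $B+B'$ outside $v$ are singular, so $B_v+B'_v$ is singular too. Its first column is $c_v$, so $t_v(B_v+B'_v)=0$, and hence $t_vB_v=0$. As this holds for every $v\in P$, we have $B\in Z$. But $a_v(B)=0$ for all $v\in P$, so $B=0$. ∎

Thus we compute $Z$, select a basis $(a_v)_{v\in P}$ of $Z^*$ from among the forms $a_v$, and take $S=V\setminus P$. This costs $O(n^\omega)$ operations and gives a largest certified set. If the forms do not span $Z^*$, no set is certified.

### (c) Parity and (d) delta-covering

The unions of pairs form a linear delta-matroid $D'$, represented by a direct sum of matrices $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A set $F$ and the largest member of $D'$ disjoint from it cover everything except one element of each broken pair. So parity reduces to covering for $D$ and $D'$.

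Delta-covering is parity for $D_1\oplus(D_2\triangle V)$, with the two copies of each $v\in V$ paired. Indeed, this pair is broken exactly when $v\notin F_1\triangle F_2$.

Both reductions also apply to projected inputs.

### Projections

The even subsets of any set form a linear delta-matroid, represented by the alternating matrix with ones above the diagonal. To see this, note that its principal submatrices have the same form. Those of odd order are singular, being alternating. In even order, subtracting consecutive rows shows that a kernel vector satisfies $\zeta_{i+1}=-\zeta_i$, and the first row then gives $\zeta_2=0$. Twisting by one element gives the odd subsets.

Now let $D_i$ be the projection of $D_i^+$ on $V\sqcup U_i$, with $U_1,U_2$ disjoint. Replace $D_1,D_2$ by $D_1^+\oplus E_2$ and $D_2^+\oplus E_1$, where $E_i$ consists of either the even or the odd subsets of $U_i$. This gives at most four linear instances of size $O(n)$. Their feasible pairs restrict to feasible pairs of the original instance.

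Conversely, take an original feasible pair $(F_1,F_2)$, and choose $J_i\subseteq U_i$ with $F_i\cup J_i\in D_i^+$. In one of the instances, $J_i\in E_i$ for both $i$. This extends the pair without changing its symmetric difference. In one of the instances, $U_i\setminus J_i\in E_i$ for both $i$. This extends the pair so that each new element is covered exactly once.

So for (a) and (b) it suffices to solve all the instances and keep the best restriction to $V$. This completes the proof of Theorem 1. ∎

## 4. Maximum-weight feasible sets, unions and delta-sums

**Theorem 5** ([9, Theorem 2]). *Given $w:V\to\mathbb R$, a maximum-weight feasible set of a linear or projected linear delta-matroid can be found with $O(n^\omega)$ field operations.*

*Proof.* We use the classical greedy argument [2, 1]. Giving projected elements weight zero reduces to the linear case.

Write a basis of $\Lambda$ as the rows of an $n\times2n$ matrix. Give column $y_v$ weight $w(v)$ and column $x_v$ weight $-w(v)$. By (1), a set $F$ is feasible exactly when the columns $x_v$ $(v\notin F)$ and $y_v$ $(v\in F)$ form a basis. Their weight is $2w(F)-w(V)$.

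Sort the columns by nonincreasing weight, breaking ties so that $x_v,y_v$ occupy mirror positions $i,\,2n+1-i$. The pivot columns of a row echelon form are the greedy basis, which has maximum weight. If rows $\xi,\eta$ had pivots at $i$ and $2n+1-i$, then polarizing $\sum x_vy_v=0$ would give
$$0=\sum_j\xi_j\eta_{2n+1-j}=\xi_i\eta_{2n+1-i}\ne0.$$
So exactly one of $x_v,y_v$ is a pivot for each $v$. The pivots therefore describe an optimal feasible set. ∎

This proof applies to any $n$-dimensional space $\Lambda$ on which $\sum x_vy_v=0$. It finds a set $R$ for which (1) has only the zero solution. After exchanging $x_v,y_v$ for $v\in R$, the space has the form $\{(\zeta,A\zeta)\}$ with $\zeta^{\mathsf T}A\zeta=0$ for all $\zeta$, so $A$ is alternating. Thus every such space defines a linear delta-matroid through (1), and a representation costs $O(n^\omega)$ operations.

The *delta-sum* of $D_1,D_2$ consists of all sets $F_1\triangle F_2$ with $F_i\in D_i$. Their *union* consists of those arising from disjoint $F_1,F_2$. We allow the empty family as an output, since a union can be empty.

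**Theorem 6** ([9, Theorem 1]). *Let $D$ be the union or delta-sum of two linear delta-matroids on $n$ elements. With $O(n^\omega)$ operations one can construct a linear delta-matroid $\widehat D\subseteq D$ that contains each fixed member of $D$ with probability at least $1-n/q$. For the union, a contraction representation (defined below) can be constructed with $O(n^2)$ operations.*

Over an extension field with at least $n\lceil1/\varepsilon\rceil$ elements, the error is at most $\varepsilon$. Over one with more than $n2^n$ elements, a union bound shows that $D$ itself is linear.

*Proof.* Choose a random point $t$. Put $r_v=t_v$ for the delta-sum and $r_v=\mathsf{out}$ for the union. Let $\widehat D$ consist of the sets $S$ for which $(t|_S,r|_{V\setminus S})$ is good for $L_S$. The inclusion and the probability bound follow from (2) and Lemmas 3 and 4. It remains to represent $\widehat D$.

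For a direction $d$, let $M(d)$ be a $2\times2$ matrix with first row $d$ and determinant 1, taking $M(\mathsf{out})=I$. For $B\in L_\emptyset$, write
$$M(r_v)\,B_v\,M(t_v)^{\mathsf T}=\begin{pmatrix}e_v&\hat x_v\\-\hat y_v&*\end{pmatrix}.$$
For $v\notin S$, the equation $r_vB_v=0$ says $e_v=\hat x_v=0$. For $v\in S$, the equation $t_vB_v^{\mathsf T}=0$ says $e_v=\hat y_v=0$.

Let $N\subseteq L_\emptyset$ be the subspace on which all $e_v$ vanish. Then $S\in\widehat D$ exactly when the equations (1) for $S$, applied to $(\hat x,\hat y)$, have only the zero solution in $N$. Moreover, $\dim N\ge n$, and $\sum\hat x_v\hat y_v=\sum\det B_v=0$ on $N$. If $\dim N>n$, or if $B\mapsto(\hat x,\hat y)$ is not injective on $N$, then $\widehat D$ is empty. Otherwise the observation after Theorem 5 gives a representation.

Finally, a *contraction representation* is an alternating matrix $K$ on $V\sqcup T$, where $F$ is feasible when $K[F\cup T]$ is nonsingular. Equivalently, one applies test (1) to the vectors $\xi$ with $(K\xi)|_T=0$, reading $x=\xi|_V$ and $y=(K\xi)|_V$.

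To obtain one from $(A,R)$, move the rows and columns of $A$ indexed by $R$ to a copy $T=\{\bar v:v\in R\}$. Set $K_{v\bar v}=1=-K_{\bar vv}$ for $v\in R$, and set all remaining entries to zero. Then $\xi\mapsto(x,y)$ is a bijection onto $\Lambda$.

Let $K_1,K_2$ be such matrices for $D_1,D_2$, padded with zeros to $V\sqcup T_1\sqcup T_2$. For the union, with $t_v=(\lambda_v,\mu_v)$, the relations defining $N$ and $(\hat x,\hat y)$ read
$$x_v=-\mu_v\hat x_v,\qquad x'_v=\lambda_v\hat x_v,\qquad\hat y_v=-\mu_vy_v+\lambda_vy'_v.$$
Let $H_1,H_2$ be diagonal, with entries $-\mu_v$ and $\lambda_v$ respectively on $V$, and entries 1 elsewhere. The displayed relations show that $H_1K_1H_1+H_2K_2H_2$ is a contraction representation of $\widehat D$. It costs $O(n^2)$ operations and is essentially the matrix used in [9]. ∎

## 5. Weighted intersection

Let $w:V\to\{0,\dots,W\}$, where $W\ge1$. Koana and Wahlström [9, Theorem 4] compute the maximum *weight* of a common feasible set with $\widetilde O(Wn^\omega)$ operations. Here $\widetilde O$ hides factors polylogarithmic in $nW$. They write $O(Wn^\omega)$, but the determinant algorithm they call [15] carries such factors, and I do not remove them for general $W$.

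Finding the *set* costs them a further factor $n$, and they ask whether this can be avoided. Rounding avoids it.

**Theorem 7.** *For linear or projected linear $D_1,D_2$, a maximum-weight common feasible set, if one exists, can be found with $\widetilde O(Wn^\omega)$ field operations and failure probability $O(n/q)$.*

We encode weights as exponents, as in [5], and recurse using polynomial kernel bases, as in [10]. We use the Schwartz–Zippel lemma and the following result.

**Fact** (Zhou, Labahn and Storjohann [16]). *Let $C,G$ be matrices over $\mathbb F[z]$ with $m$ rows and $\Theta(m)$ columns, where $C$ has at most $m$ columns. Suppose their $i$th rows have degree at most $d_i\ge0$, and let $d\ge\max(m,\sum_id_i)$. With $\widetilde O(m^{\omega-1}d)$ operations one can compute a left kernel basis $N$ of $C$, together with $NG$, such that the numbers $d'_j=\max_i(\deg N_{ji}+d_i)$ sum to at most $d$.*

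The numbers $d'_j$ bound the row degrees of $NG$.

*Proof of Theorem 7.* Remove projections as in Section 3, giving the new elements weight zero. Write a basis of $L_\emptyset$ as the rows of a $2n\times4n$ matrix. Let $P_v$ and $Q_v$ be the pairs of columns holding the first and second rows of $B_v$. A point with $t_v=(\lambda_v,\mu_v)$ is good exactly when the square matrix $(\lambda_vP_v+\mu_vQ_v)_{v\in V}$ is nonsingular.

*Random start.* Choose independent, uniformly random nonzero $\rho_v\in\mathbb F$. Put
$$Q'_v=\rho_vz^{w(v)}Q_v,\qquad C=(P_v+Q'_v)_{v\in V}.$$
Let $F^*$ be optimal. As a polynomial in $\rho$ and $z$, the determinant of $C$ contains the monomial $z^{2w(F^*)}\prod_{v\in F^*}\rho_v^2$ with nonzero coefficient, by (2). Its degree in $\rho$ is at most $2n$. By Schwartz–Zippel, $\deg_z\det C\ge2w(F^*)$ with probability at least $1-2n/(q-1)$. Assume that this holds.

*Rounding.* For each $v$ in turn, replace $P_v+Q'_v$ by whichever of $P_v,Q'_v$ gives the determinant of larger degree.

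This never decreases the degree. Indeed, with $\lambda P_v+\mu Q'_v$ in position $v$, the determinant is a form $a\lambda^2+b\lambda\mu+c\mu^2$ with $a,b,c\in\mathbb F[z]$. By Lemma 2, applied over the algebraic closure of $\mathbb F(z)$, this form has only one projective root. So $b^2=4ac$, and therefore
$$\deg(a+b+c)\le\max(\deg a,\deg c).$$

Let $F$ be the set of elements for which $Q'_v$ is chosen. The final determinant is a nonzero constant times $z^{2w(F)}$. Hence $F\in D_1\cap D_2$ by (2), and $w(F)\ge w(F^*)$.

*Running time.* We halve as in Lemma 4. Split $C=(C_1\mid C_2)$ according to $V=V_1\sqcup V_2$, and let $N$ be a left kernel basis of $C_2$. Completing $N$ to an invertible matrix over $\mathbb F(z)$ shows that
$$\det(X\mid C_2)=\kappa\det(NX)$$
for all $X$ of the same size as $C_1$, where $\kappa\in\mathbb F(z)$ is nonzero and independent of $X$. So the choices on $V_1$ can be made recursively from the matrix $(NP_v,NQ'_v)_{v\in V_1}$. We then update $C_1$ and treat $V_2$ in the same way.

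Initially the row degrees sum to at most $d=2nW$. By the Fact, this bound persists in every recursive call. A level of the recursion has $O(n/k)$ calls on about $k$ elements each, and so costs
$$\widetilde O\big((n/k)\,k^{\omega-1}d\big)\le\widetilde O(Wn^\omega).$$
There are $O(\log n)$ levels. To handle an unlucky start or an infeasible instance, we report failure if a kernel has the wrong dimension or the final set is not feasible in both delta-matroids. ∎

The proof also shows that the initial determinant has degree exactly $2w(F^*)$, with probability $1-O(n/q)$. For $W=1$, the initial matrix is linear in $z$, and by Schwartz–Zippel it is nonsingular at $z=1$ with probability $1-O(n/q)$. The determinant of such a matrix can be computed with $O(n^\omega)$ operations [14, 13]. So the maximum *cardinality* of a common feasible set can be computed with no logarithmic loss, as stated in [9, Theorem 4].
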